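# A polynomial inverse counting lemma for graphons and probability-graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Delmas and Weibel proved that cut convergence of probability-graphons is equivalent to convergence in distribution of their samples. Their inverse counting lemma, like the classical one for graphons, bounds the cut distance by $O(1/\sqrt{\log k})$ when the $k$-vertex samples have close laws. We improve this to $O(k^{-1/4})$, which is new even for ordinary graphons. We also show that the cut distance equals the transport distance between the sample laws, up to an explicit error. With $q$ edge weights, the sample size needed for inverse counting grows like $\log q$, and this dependence on $q$ is optimal.

## 1. Introduction

Throughout, $C,c>0$ are absolute constants, $k\ge2$, logarithms are natural, and $\lambda$ is Lebesgue measure on $[0,1]$.

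### 1.1 Setting

Let $Z$ be a Polish space with metric $d_Z$. A *probability-graphon* is a Borel map $U$ from $[0,1]^2$ to the probability measures on $Z$. Write $U[g](x,x')=\int g\,dU(x,x')$ and $M_U=\iint U$.

To form the sample $G=\mathbb G(k,U)$, take independent uniform types $X_1,\dots,X_k$, and then independent weights $G_{ij}\sim U(X_i,X_j)$ for $i\ne j$. Everything below also holds for symmetric kernels with undirected samples, because we only use conditional independence between different unordered pairs.

For a class $\mathcal G$ of measurable functions $Z\to[-1,1]$, define
$$
\delta_{\mathcal G}(U,W)=\inf_\rho\ \sup_{g,s,t}\Big|\iint s(x,y)\,t(x',y')\big(U[g](x,x')-W[g](y,y')\big)\,d\rho(x,y)\,d\rho(x',y')\Big| .
$$
Here $\rho$ ranges over couplings of $\lambda$ with itself, $g\in\mathcal G$, and $s,t$ take values in $[0,1]$. For weighted graphs on $[k]$, put
$$
d_{\mathcal G}(G,G')=\sup_{g\in\mathcal G}\ \max_{a,b\in[0,1]^k}\frac1{k^2}\Big|\sum_{i\ne j}a_ib_j\big(g(G_{ij})-g(G'_{ij})\big)\Big| .
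$$
By [ADW, Proposition 3.18], the usual cut distances have this form. We use the following cases.

- $\delta_\square$ is the classical cut distance: $Z=\{0,1\}$ and $\mathcal G=\{z\mapsto z\}$.
- $\delta_{\rm KR}$ uses all 1-Lipschitz functions bounded by 1.
- $\delta_{\rm all}$, for finite $Z$, uses all functions bounded by 1.
- $\delta_{\mathcal F}$, for a convergence determining sequence $\mathcal F=(f_n)$ of $[0,1]$-valued functions, uses the functions $\sum_{n\ge1}\pm2^{-n}f_n$.
- $\delta_\varphi$, for a measurable map $\varphi$ from $Z$ to the unit ball of a separable real Hilbert space $\mathsf K$, uses the functions $\langle\varphi,v\rangle$ with $|v|\le1$.

The first case is an instance of the last. Also $\delta_{\mathcal F}\le\delta_\varphi$ for $\varphi=(2^{-n/2}f_n)_{n\ge1}$.

### 1.2 Previous results

The main theorem of [ADW] (Theorem 1.5 there) identifies cut convergence with convergence of all sample laws. Its hard direction is an inverse counting lemma. The known bounds are as follows.

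**(A)** (Borgs, Chayes, Lovász, Sós and Vesztergombi [BCLSV]; see [L, Lemmas 10.31 and 10.32].) Suppose two graphons have homomorphism densities within $2^{-k^2}$ of each other for all $k$-vertex graphs. Then $\delta_\square\le C/\sqrt{\log k}$. The same bound holds if their $k$-vertex samples are at total variation distance at most $1/2$.

**(B)** ([ADW, Lemma 7.8].) For $\sigma\in\{0,1\}^{n_0}$, let $f^\sigma=\prod_{n=1}^{n_0}f_n^{\sigma_n}(1-f_n)^{1-\sigma_n}$. Suppose $U$ and $W$ have densities within $2^{-k-n_0k^2}$ of each other for all complete $k$-vertex graphs decorated by these functions. Then $\delta_{\mathcal F}(U,W)\le44/\sqrt{\log k}+2^{-n_0}$.

Both proofs show that a graphon is close to its own sample. That route cannot beat $1/\sqrt{\log k}$, which is the minimax rate for estimating a graphon in cut distance (Klopp and Verzelen [KV]). To my knowledge, no better inverse counting bound was known, even for identical sample laws.

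Zucal [Z1, Z2] later gave further characterizations of the topology. Carenini and Seth [CS] recently obtained polynomial bounds for a different problem, testing versus edit-distance estimation.

### 1.3 New results

**Theorem 1.** Let $0<p\le1$. If $d_{\rm TV}(\mathbb G(k,U),\mathbb G(k,W))\le1-p$, then for every $\varphi$,
$$
\delta_\varphi(U,W)\le C\Big(\frac{\log(2/p)}k\Big)^{1/4}.
$$
In particular, this bounds $\delta_\square$, and it bounds $\delta_{\mathcal F}$ uniformly in $Z$ and $\mathcal F$.

So any two given graphons at cut distance $\varepsilon$ can be distinguished from $O(\varepsilon^{-4})$ sampled vertices. The previous bound was $2^{O(\varepsilon^{-2})}$.

**Corollary 2.** The conclusion of (A) improves to $\delta_\square\le Ck^{-1/4}$. The conclusion of (B) improves to $\delta_{\mathcal F}\le Ck^{-1/4}+2^{-n_0}$.

The next theorem allows any class of test functions, and only asks that the samples be close in cut distance.

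**Theorem 3.** Let $|Z|\le q$ with $q\ge2$, and let $\mathcal G$ be arbitrary. Suppose $G=\mathbb G(k,U)$ and $G'=\mathbb G(k,W)$ can be coupled so that $\mathbb P(d_{\mathcal G}(G,G')\le\eta)\ge e^{-h}$. Then
$$
\delta_{\mathcal G}(U,W)\le\eta+C\Big(\frac{\log q}k\Big)^{1/6}+C\sqrt{\frac hk}.
$$

This turns the topological theorem of [ADW] into a metric one. Let $\mathcal T_k(U,W)=\inf\mathbb E\,d_{\rm KR}(G,G')$, the infimum being over couplings of the two samples. Let
$$
e_q=\inf_\chi\int\min\{2,d_Z(z,\chi(z))\}\,d(M_U+M_W)(z),
$$
where $\chi:Z\to Z$ is measurable and takes at most $q$ values.

**Corollary 4.** For every Polish $Z$ and every $q\ge2$,
$$
-C\Big(\frac{\log q}k\Big)^{1/6}-2e_q\ \le\ \mathcal T_k(U,W)-\delta_{\rm KR}(U,W)\ \le\ \frac C{k^{1/4}}+C\sqrt{\frac{q\log k}k}+2e_q .
$$
If $|Z|\le q$, the same holds for any class $\mathcal G$ in place of KR, with $e_q=0$.

Thus $\mathcal T_k\to\delta_{\rm KR}$ uniformly on tight families. For ordinary graphons the error is $O(k^{-1/6})$. For $Z=[0,1]^m$ with the sup metric, taking $q=k^m$ gives $\delta_{\rm KR}\le\mathcal T_k+C(m\log k/k)^{1/6}$, with an exponent that does not depend on the dimension.

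**Theorem 5.**

(a) For every $k$ there are graphons with identical $k$-vertex sample laws and $\delta_\square\ge ck^{-1/2}$.

(b) If $q=2^{2m+1}$ and $k\ge\log q$, there are probability-graphons with $q$ weights whose $k$-vertex samples are within $q^{-1/4}$ in total variation, while $\delta_{\rm all}\ge c\sqrt{\log q/k}$.

By (b), the sample size of order $\log q$ given by Theorem 3 is optimal at any small fixed accuracy. By (a), the best exponent in Theorem 1 lies in $[1/4,1/2]$. I do not determine it.

Section 7 also removes the regularity hypotheses on the underlying metric from the topological theorems of [ADW].

### 1.4 Method

We never compare a graphon with its own sample in cut distance. A coupling of the two samples gives a random matching $\frac1k\sum_i\delta_{(X_i,Y_i)}$ of their types. Its mean is a coupling of $\lambda$ with itself, but it may mix incompatible alignments of $U$ with $W$. We show that fixing an alignment to accuracy $\varepsilon$ costs only $\mathrm{poly}(1/\varepsilon)$ bits. Since the $k$ types are independent, conditioning on so few bits barely changes the marginals.

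Lemma 7 is an entropy form of the Frieze–Kannan argument [FK], in the spirit of Tao [T]. Lemma 8 is a variational relative of the decorrelation lemmas in [RT, E]. Transport distances between sample laws appear for metric measure spaces in [AMO]. Theorem 5(a) uses a graphon that is hard to approximate by step functions, as in [CF]. The standard inequalities we use (McDiarmid, Pinsker, symmetrization, contraction, and the variational formula for entropy) can be found in [BLM].

## 2. What a sample sees

Fix $U$ and $\varphi$, and put $u=U[\varphi]$. Define
$$
\xi_x=2^{-1/2}\big(u(x,\cdot),u(\cdot,x)\big)\in\mathsf H:=L^2([0,1];\mathsf K)^2,\qquad \Sigma=\int\xi_x\otimes\xi_x\,dx .
$$
Then $|\xi_x|\le1$ and $\operatorname{tr}\Sigma\le1$. For signed measures, write $\xi(\alpha)=\int\xi\,d\alpha$ and $u(\alpha,\beta)=\iint u\,d\alpha\,d\beta$. We identify a function $s$ with the measure $s\lambda$.

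Give $\mathbb R^k$ the inner product $\frac1k\sum a_ib_i$. Matrices act by $(Ma)_i=\frac1k\sum_jM_{ij}a_j$, so $\|M\|_{\rm HS}^2=k^{-2}\sum M_{ij}^2$. Operator norms are written $\|\cdot\|$. For a sample $(X,G)$, define $A:\mathsf H\to\mathbb R^k$ by $(Av)_i=\langle\xi_{X_i},v\rangle$. Then $A^*a=\frac1k\sum a_i\xi_{X_i}$, and $AA^*$ has entries $\langle\xi_{X_i},\xi_{X_j}\rangle$.

The following two objects are determined by $G$ alone:
$$
\varphi_G(a,b)=\frac1{k^2}\sum_{i\ne j}a_ib_j\varphi(G_{ij}),\qquad
\Gamma(G)_{ij}=\frac1{2k}\sum_{l\ne i,j}\Big(\langle\varphi(G_{il}),\varphi(G_{jl})\rangle+\langle\varphi(G_{li}),\varphi(G_{lj})\rangle\Big).
$$

**Lemma 6.** There is $\Theta=\Theta(X,G)\ge0$ with $\mathbb Ee^{ck\Theta^2}\le2$ such that, almost surely,
$$
\|A^*A-\Sigma\|_{\rm HS}\le\Theta,\qquad\|AA^*-\Gamma(G)\|_{\rm HS}\le\Theta,\tag{1}
$$
and, for all $a,b\in\mathbb R^k$ and $s,t\in L^2[0,1]$ of norm at most 1,
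$$
|\varphi_G(a,b)-u(s,t)|\le\sqrt2\,|A^*a-\xi(s)|+\sqrt2\,|A^*b-\xi(t)|+\sqrt\Theta.\tag{2}
$$

*Proof.* Call a random variable $R$ *small* if $\mathbb Ee^{ckR^2}\le2$ for an absolute $c>0$. Constants of size $O(k^{-1/2})$ are small, and so are sums of boundedly many small variables. By Jensen's inequality, a root mean square of uniformly small variables is small. Finally, consider a sum of at most $k$ independent centred Hilbert-valued variables of norm $O(1/k)$. Its norm has mean $O(k^{-1/2})$, so it is small by McDiarmid's inequality.

The last fact shows that $\|A^*A-\Sigma\|_{\rm HS}$ is small.

For $i\ne j$, condition on $X_i,X_j$. The summands in $\Gamma(G)_{ij}$ are then independent and bounded, with mean $2\langle\xi_{X_i},\xi_{X_j}\rangle$. So each off-diagonal entry of $AA^*-\Gamma(G)$ is small. The diagonal contributes $O(k^{-1/2})$ to the Hilbert–Schmidt norm. Hence $\|AA^*-\Gamma(G)\|_{\rm HS}$ is small.

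For (2), put $\alpha=\frac1k\sum a_i\delta_{X_i}$ and $\beta=\frac1k\sum b_i\delta_{X_i}$. Let $e_{il}=\varphi(G_{il})-u(X_i,X_l)$, with the convention $\varphi(G_{ii})=0$, and let $\Xi_{ij}=\frac1k\sum_l\langle e_{il},e_{jl}\rangle$. The preceding argument shows that $\|\Xi\|_{\rm HS}$ is small. By Cauchy–Schwarz,
$$
|\varphi_G(a,b)-u(\alpha,\beta)|^2\le\frac1k\sum_l\Big|\frac1k\sum_ia_ie_{il}\Big|^2=\langle\Xi a,a\rangle\le\|\Xi\|_{\rm HS}.\tag{3}
$$

Next let $\hat\mu=\frac1k\sum\delta_{X_i}$, and let $\Delta$ be the norm in $L^2((\lambda+\hat\mu)^{\otimes2})$ of
$$
(x,x')\mapsto\int\langle u(x,z),u(x',z)\rangle\,d(\hat\mu-\lambda)(z).
$$
This integral is small when each of $x,x'$ is a fixed point or one of the $X_i$: condition on the at most two types involved and discard their terms. Hence $\Delta$ is small.

Put $\gamma=\alpha-s\lambda$, so that $u(\alpha,\beta)-u(s,t)=u(\gamma,\beta)+u(s,\beta-t\lambda)$. The second term has norm at most $\sqrt2\,|\xi(\beta-t\lambda)|$. The density of $\gamma$ with respect to $\lambda+\hat\mu$ has squared $L^2$ norm at most 2. Therefore
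$$
|u(\gamma,\beta)|^2\le\int|u(\gamma,\delta_z)|^2d\hat\mu(z)\le\int|u(\gamma,\delta_z)|^2dz+2\Delta\le2|\xi(\gamma)|^2+2\Delta .
$$
Take $\Theta$ to be three times the sum of the four small quantities. ∎

## 3. Proof of Theorem 3

In this section $|Z|\le q$, and we apply Section 2 to scalar functions $\varphi=g$. Given a finite partition $\mathcal P$ of $[0,1]$, let $\bar\xi_x$ be the average of $\xi$ over the class of $x$. We write $\operatorname{Ent}$ for Shannon entropy and $\operatorname{KL}$ for relative entropy.

**Lemma 7.** For every $\varepsilon>0$ there is a partition $\mathcal P$ with $\log|\mathcal P|\le2\varepsilon^{-2}\log q$ such that $|\xi(s)-\bar\xi(s)|\le\varepsilon$ for all $g:Z\to[-1,1]$ and all $s:[0,1]\to[0,1]$.

*Proof.* Give $[0,1]\times\{1,2\}$ the uniform probability measure. Put $L(x,(x',1))=U(x,x')$ and $L(x,(x',2))=U(x',x)$. Let $L_{\mathcal P}$ be $L$ averaged in its first variable over the classes of $\mathcal P$, and let $\Psi(\mathcal P)=\iint\operatorname{Ent}(L_{\mathcal P})\in[0,\log q]$.

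Suppose the conclusion fails for $\mathcal P$. By convexity, it fails for some $g$ and some indicator $s=1_I$. Let $\mathcal P'$ be the refinement of $\mathcal P$ by $I$. Pinsker's inequality and Cauchy–Schwarz give
$$
\Psi(\mathcal P)-\Psi(\mathcal P')=\iint\operatorname{KL}(L_{\mathcal P'}\|L_{\mathcal P})\ge\frac12\iint\big(L_{\mathcal P'}[g]-L_{\mathcal P}[g]\big)^2\ge\frac12|\xi(1_I)-\bar\xi(1_I)|^2>\frac{\varepsilon^2}2 .
$$
Starting from the trivial partition, this can happen at most $2\varepsilon^{-2}\log q$ times. Each step at most doubles the number of classes. ∎

**Lemma 8.** Under a probability $\mathbb P_0$, let $\pi$ be a random probability measure on a finite set $\mathcal S$, taking finitely many values. For every $n>0$ there is a probability $\mathbb Q$ with $\operatorname{KL}(\mathbb Q\|\mathbb P_0)\le n\log|\mathcal S|$ such that, with $\bar\pi=\mathbb E_{\mathbb Q}\pi$,
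$$
\mathbb E_{\mathbb Q}|\pi(f)-\bar\pi(f)|^2\le\bar\pi(|f|^2)/n
$$
for every Hilbert-valued function $f$ on $\mathcal S$.

*Proof.* Among probabilities whose density is a function of $\pi$, choose $\mathbb Q$ minimizing
$$
\operatorname{KL}(\mathbb Q\|\mathbb P_0)+n\operatorname{Ent}(\mathbb E_{\mathbb Q}\pi).
$$
A minimizer exists by compactness. Comparing with $\mathbb P_0$ gives the entropy bound.

By summing over coordinates, it suffices to treat real $f$. Put $\psi=\pi(f)-\bar\pi(f)$ and $c_\sigma=\mathbb E_{\mathbb Q}[\psi\,\pi(\sigma)]$. The second derivative of the objective along $(1+\tau\psi)\mathbb Q$ is nonnegative at $\tau=0$, so
$$
n\sum_{\sigma:\,\bar\pi(\sigma)>0}\frac{c_\sigma^2}{\bar\pi(\sigma)}\le\mathbb E_{\mathbb Q}\psi^2 .
$$
By Cauchy–Schwarz,
$$
(\mathbb E_{\mathbb Q}\psi^2)^2=\Big(\sum_\sigma f(\sigma)c_\sigma\Big)^2\le\bar\pi(f^2)\,\mathbb E_{\mathbb Q}\psi^2/n .\qquad∎
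$$

*Proof of Theorem 3.* Put $\varepsilon=(\log q/k)^{1/6}$, so that $k^{-1/4}\le C\varepsilon$. By gluing, extend the given coupling to include the types $X$ of $G$ and $Y$ of $G'$.

Take partitions $\mathcal P$ for $U$ and $\mathcal P'$ for $W$ from Lemma 7. Let $\pi=\frac1k\sum\delta_{(X_i,Y_i)}$. Apply Lemma 8 to the image of $\pi$ on $\mathcal P\times\mathcal P'$, with $n=\varepsilon^{-2}$ and $\mathbb P_0=\mathbb P(\,\cdot\mid d_{\mathcal G}(G,G')\le\eta)$. We obtain $\mathbb Q$ under which $d_{\mathcal G}(G,G')\le\eta$ almost surely, and
$$
\kappa^2:=\operatorname{KL}(\mathbb Q\|\mathbb P)/k\le h/k+4\varepsilon^2 .
$$

Suppose $F(X,G)$ changes by $O(1/k)$ when one type $X_i$ and the weights incident to $i$ are changed. Vertex exposure gives $\log\mathbb Ee^{\theta(F-\mathbb EF)}\le C\theta^2/k$. The variational formula for relative entropy then gives
$$
\mathbb E_{\mathbb Q}F\le\mathbb EF+C\kappa.\tag{4}
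$$
The same holds for functions of $(Y,G')$.

Apply (4) to the fraction of types lying in a fixed set. It shows that both marginals of $\bar\pi=\mathbb E_{\mathbb Q}\pi$ are within $C\kappa$ of $\lambda$ in total variation. Gluing a maximal coupling to each marginal yields a coupling $\rho$ of $\lambda$ with itself such that $d_{\rm TV}(\rho,\bar\pi)\le C\kappa$.

We show that $\rho$ works. Fix $g\in\mathcal G$ and $s,t:[0,1]^2\to[0,1]$. Let $s_1$, $s_2$ and $\tilde s$ be the $\rho$-conditional expectations of $s$ given $x$, given $y$, and given the cell of $\mathcal P\times\mathcal P'$. Define $t_1,t_2,\tilde t$ likewise. These functions are all deterministic. With $u=U[g]$ and $w=W[g]$, we must bound $|u(s_1,t_1)-w(s_2,t_2)|$.

Consider
$$
F=\max_{a,b\in[0,1]^k}\Big\{|g_G(a,b)-u(s_1,t_1)|-\sqrt2\Big|\frac1k\sum_ia_i\bar\xi_{X_i}-\bar\xi(s_1)\Big|-\sqrt2\Big|\frac1k\sum_ib_i\bar\xi_{X_i}-\bar\xi(t_1)\Big|\Big\}.
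$$
Put $r_x=\xi_x-\bar\xi_x$. By (2) and Lemma 7, $F\le\sqrt\Theta+2\sqrt2\,(R+\varepsilon)$, where
$$
R=\max_{a\in[0,1]^k}\Big|\frac1k\sum_ia_ir_{X_i}\Big|=\sup_{|v|\le1}\frac1k\sum_i\langle r_{X_i},v\rangle_+ .
$$
Lemma 7 gives $\int\langle r_x,v\rangle_+dx\le\varepsilon$ for each $|v|\le1$. By symmetrization and contraction, with independent random signs,
$$
\mathbb ER\le\varepsilon+C\,\mathbb E\Big|\frac1k\sum_i\pm r_{X_i}\Big|\le\varepsilon+Ck^{-1/2}.
$$
Hence $\mathbb EF\le C\varepsilon$. Since $F$ has bounded differences $O(1/k)$, (4) gives $\mathbb E_{\mathbb Q}F\le C(\varepsilon+\kappa)$.

Now take $a_i=\tilde s(X_i,Y_i)$ and $b_i=\tilde t(X_i,Y_i)$. The function $f(x,y)=\tilde s(x,y)\bar\xi_x$ is constant on cells and has norm at most 1. Moreover,
$$
\frac1k\sum_ia_i\bar\xi_{X_i}-\bar\xi(s_1)=\pi(f)-\rho(f).
$$
By Lemma 8 and the choice of $\rho$, the norm of this vector has $\mathbb Q$-expectation at most $\varepsilon+C\kappa$. The same holds for $b$. Therefore
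$$
\mathbb E_{\mathbb Q}|g_G(a,b)-u(s_1,t_1)|\le C(\varepsilon+\kappa).
$$
The same argument, with the same $a$ and $b$, bounds $\mathbb E_{\mathbb Q}|g_{G'}(a,b)-w(s_2,t_2)|$. Finally, $|g_G(a,b)-g_{G'}(a,b)|\le\eta$ holds $\mathbb Q$-almost surely. So $|u(s_1,t_1)-w(s_2,t_2)|\le\eta+C(\varepsilon+\kappa)$. ∎

## 4. Proof of Theorem 1

To reach the exponent $1/4$, we condition separately at each spectral scale. Finer scales cost more entropy, but errors in the marginals matter less there.

Couple the samples so that $\mathbb P(G=G')\ge p$, and include their types $X,Y$. Let $w,\zeta,\Sigma',B,\Theta'$ be the objects for $W$ that correspond to $u,\xi,\Sigma,A,\Theta$.

Put $\eta_0=C_0\sqrt{\log(2/p)/k}$, with $C_0\ge2$ a large absolute constant. We may assume $\eta_0\le1$, since $\delta_\varphi\le2$. Choose an integer $J\ge0$ with $\eta_0\le4^{-J}<4\eta_0$, and set
$$
\eta=4^{-J},\qquad\varepsilon=2^{-J},\qquad\varepsilon_j=2^j\eta=2^{j-J}\varepsilon\quad(0\le j\le J).
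$$
We must prove $\delta_\varphi(U,W)\le C\varepsilon$.

Let $E$ be the event that $G=G'$, that $\Theta,\Theta'\le\eta$, and that (1) and (2) hold for both samples. By Lemma 6, $\mathbb P(E)\ge p/2$. In particular,
$$
\max\{1,\log(1/\mathbb P(E))\}\le k\eta^2.\tag{5}
$$

Let $P_j$ and $P'_j$ be the spectral projections of $\Sigma$ and $\Sigma'$ for $[4^{-j},\infty)$. They have rank at most $4^j$, and $P_{-1}=0$.

We use the following standard inequality for positive compact operators:
$$
\|S-T\|^2\le\|S^2-T^2\|.\tag{6}
$$
Indeed, if $(S-T)e=\tau e$ with $|e|=1$, then $|\langle(S^2-T^2)e,e\rangle|=|\tau|\,\langle(S+T)e,e\rangle\ge\tau^2$.

### Step 1. Each outcome gives an alignment

We claim that on $E$ there is a measurable choice of contraction $O$ on $\mathsf H$ with
$$
\|A-BO\|\le2\varepsilon,\qquad\|\Sigma'O-O\Sigma\|_{\rm HS}\le4\eta,\qquad\|(A-BO)P_j\|\le3\varepsilon_j .\tag{7}
$$

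Take the canonical polar decompositions $A=SV$ and $B=TV'$, where $S=(AA^*)^{1/2}$ and $T=(BB^*)^{1/2}$. Put $O=V'^*V$, so that $D:=A-BO=(S-T)V$.

Since $G=G'$, (1) gives $\|S^2-T^2\|_{\rm HS}\le2\eta$. By (6), $\|D\|^2\le2\eta$, which gives the first bound. The identity
$$
B^*BO-OA^*A=V'^*(T^2-S^2)V
$$
and (1) give the second.

For the third, let $Se=\sigma e$ and $Te'=\tau e'$. Then
$$
\langle(S-T)Se,e'\rangle=\sigma(\sigma-\tau)\langle e,e'\rangle,\qquad\langle(S^2-T^2)e,e'\rangle=(\sigma+\tau)(\sigma-\tau)\langle e,e'\rangle .
$$
Summing squares over eigenbases gives $\|DA^*\|\le\|(S-T)S\|_{\rm HS}\le2\eta$. Hence
$$
\|D\Sigma D^*\|\le\|DA^*\|^2+\eta\|D\|^2\le6\eta^2 .
$$
Since $P_j\le4^j\Sigma$, we get $\|DP_j\|^2\le6\varepsilon_j^2$. This proves (7).

### Step 2. One alignment is likely enough at every scale

Fix $0\le j\le J$. Let $\Lambda$ be the restriction of $\Sigma'^{1/2}$ to the range of $P'_{j+1}$. In orthonormal bases, $P'_{j+1}OP_j$ is an $r'\times r$ contraction, with $r\le4^j$ and $r'\le4^{j+1}$.

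Take a maximal family of such contractions that is $\varepsilon_j/2$-separated in the norm $M\mapsto\|\Lambda M\|$, and let $N_j$ be its size. (If $rr'=0$, then $N_j=1$.) The open balls of radius $\varepsilon_j/4$ about its members are disjoint. They lie in the operator-norm ball of radius 2, because $\|\Lambda^{-1}\|\le2^{j+1}$. Comparing volumes gives $N_j\le\det(8\Lambda/\varepsilon_j)^r$.

Since $\operatorname{tr}\Lambda^2\le1$, the AM–GM inequality gives
$$
\det(8\Lambda/\varepsilon_j)^2\le\det(I+64\Lambda^2/\varepsilon_j^2)\le\Big(1+\frac{64}{4^{j+1}\varepsilon_j^2}\Big)^{4^{j+1}}=\big(1+16^{J-j+1}\big)^{4^{j+1}} .
$$
Thus $\log N_j\le C\,16^j(J-j+1)$.

Partition $E$ into $N_j$ events according to a member of the family nearest to $P'_{j+1}OP_j$. Over all $j$, the parts of probability less than $2^{-j-2}\mathbb P(E)/N_j$ have total probability at most $\mathbb P(E)/2$. Fix an outcome $\omega_0\in E$ outside all of these parts. Put $O_0=O(\omega_0)$, and let $E_j$ be the level-$j$ part containing $\omega_0$. By (5),
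$$
\kappa_j:=\Big(\frac1k\log\frac1{\mathbb P(E_j)}\Big)^{1/2}\le C\,2^j\varepsilon_j\sqrt{J-j+1}.\tag{8}
$$

We claim that
$$
\|(A-BO_0)P_j\|\le C\varepsilon_j\quad\text{on }E_j.\tag{9}
$$
By (7), it suffices to bound $B(O-O_0)P_j$. We split this operator using $P'_{j+1}$, and use $|Bv|^2\le\langle\Sigma'v,v\rangle+\eta|v|^2$.

On the range of $P'_{j+1}$ we have $|Bv|^2\le5|\Lambda v|^2$. By the definition of $E_j$, it follows that $\|BP'_{j+1}(O-O_0)P_j\|\le\sqrt5\,\varepsilon_j$.

On the orthogonal complement, $\|B(I-P'_{j+1})\|\le\sqrt2\cdot2^{-j}$. The eigenvalues of $\Sigma$ on the range of $P_j$ exceed those of $\Sigma'$ on this complement by at least $\frac34\cdot4^{-j}$. Writing the second bound of (7) in eigenbases therefore gives $\|(I-P'_{j+1})OP_j\|\le6\cdot4^j\eta$, and the same holds for $O_0$. Multiplying these bounds completes the proof of (9).

### Step 3. An exact coupling

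Put $\tilde\zeta_y=O_0^*\zeta_y$. We construct a coupling $\rho$ of $\lambda$ with itself such that
$$
\sup_{|v|\le1}\int|\langle\xi_x-\tilde\zeta_y,v\rangle|\,d\rho(x,y)\le C\varepsilon.\tag{10}
$$

Let $\mu_j$ and $\nu_j$ be the conditional expectations of $\frac1k\sum\delta_{X_i}$ and $\frac1k\sum\delta_{Y_i}$ given $E_j$. Relative entropy is convex, and it is superadditive with respect to a product measure. Hence $\operatorname{KL}(\mu_j\|\lambda)\le\kappa_j^2$.

If $m=d\mu_j/d\lambda$, it follows that $\int(\sqrt m-1)^2d\lambda\le\kappa_j^2$. Factoring $m-1=(\sqrt m-1)(\sqrt m+1)$ gives, for bounded $f$,
$$
\Big|\int f\,d(\mu_j-\lambda)\Big|\le\kappa_j\Big(2\int f^2\,d(\mu_j+\lambda)\Big)^{1/2}.\tag{11}
$$
The same holds for $\nu_j$.

Suppose $|v|\le1$ and $P_{j-1}v=0$. Then $|\Sigma v|\le4^{1-j}$, and (7) gives $|\Sigma'O_0v|\le4^{1-j}+4\eta$. Together with (1) on $E_j$, this gives
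$$
\int\langle\xi,v\rangle^2d(\mu_j+\lambda)+\int\langle\tilde\zeta,v\rangle^2d(\nu_j+\lambda)\le C4^{-j}.\tag{12}
$$

The same calculation for $\lambda$ shows that the component $(I-P_J)v$ contributes at most $C\varepsilon$ to (10), whatever the coupling. So it suffices to prove (10) for $v$ in a finite $\varepsilon$-net $\mathcal N$ of the unit ball of the range of $P_J$.

As $\rho$ varies, the integrals in (10) for $v\in\mathcal N$ form a convex subset of $\mathbb R^{\mathcal N}$. By the minimax theorem, it suffices to show, for each probability vector $\theta$ on $\mathcal N$, that
$$
\inf_\rho\int|\xi_x-\tilde\zeta_y|_\theta\,d\rho\le C\varepsilon,\qquad\text{where }|z|_\theta=\sum_{v\in\mathcal N}\theta_v|\langle z,v\rangle| .
$$
Couplings of the laws of $\xi$ and $\tilde\zeta$ lift to couplings of $\lambda$ with itself. By Kantorovich–Rubinstein duality, we must therefore prove
$$
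\int\Phi(\xi)\,d\lambda-\int\Phi(\tilde\zeta)\,d\lambda\le C\varepsilon\tag{13}
$$
for every $\Phi$ that is 1-Lipschitz for $|\cdot|_\theta$ and has $\Phi(0)=0$.

Since $\Phi(z)=\Phi(P_Jz)$, we can write
$$
\Phi=\sum_{j=0}^J\Phi_j,\qquad\Phi_j(z)=\Phi(P_jz)-\Phi(P_{j-1}z).
$$
We have $\Phi_j(z)^2\le\sum_v\theta_v\langle z,(P_j-P_{j-1})v\rangle^2$. So (11) and (12) give
$$
\Big|\int\Phi_j(\xi)\,d(\mu_j-\lambda)\Big|+\Big|\int\Phi_j(\tilde\zeta)\,d(\nu_j-\lambda)\Big|\le C2^{-j}\kappa_j .
$$
Next, $\langle\xi_{X_i}-\tilde\zeta_{Y_i},v\rangle=((A-BO_0)v)_i$. So the Lipschitz property and (9) give
$$
\Big|\int\Phi_j(\xi)\,d\mu_j-\int\Phi_j(\tilde\zeta)\,d\nu_j\Big|\le\sum_v\theta_v\,\mathbb E\Big[|(A-BO_0)P_jv|+|(A-BO_0)P_{j-1}v|\ \Big|\ E_j\Big]\le C\varepsilon_j .
$$
By (8), the left side of (13) is at most
$$
C\sum_{j=0}^J\varepsilon_j\sqrt{J-j+1}\le C\varepsilon\sum_{l\ge0}2^{-l}\sqrt{l+1}\le C\varepsilon .
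$$
This proves (10).

### Step 4. The cut distance

Let $s,t:[0,1]^2\to[0,1]$. Let $s_1,t_1$ and $s_2,t_2$ be their $\rho$-conditional expectations given $x$ and given $y$. By (10),
$$
|\xi(s_1)-O_0^*\zeta(s_2)|\le C\varepsilon .
$$
By Cauchy–Schwarz, $|\langle\zeta(s_2),v\rangle|\le|\Sigma'^{1/2}v|$ for all $v$. Hence $\zeta(s_2)=\Sigma'^{1/2}z$ for some $z$ with $|z|\le1$.

Work at the outcome $\omega_0$, and put $a=V'z$. Then $|a|\le1$ and $B^*a=(B^*B)^{1/2}z$. By (1) and (6), $|B^*a-\zeta(s_2)|\le\varepsilon$. The first bound of (7) now gives $|A^*a-\xi(s_1)|\le C\varepsilon$. Construct $b$ from $t$ in the same way.

By (2), both $u(s_1,t_1)$ and $w(s_2,t_2)$ are within $C\varepsilon$ of $\varphi_G(a,b)=\varphi_{G'}(a,b)$. Since $s$ and $t$ were arbitrary, $\delta_\varphi(U,W)\le C\varepsilon$. ∎

## 5. Proofs of the corollaries

*Proof of Corollary 2.* Under the density hypothesis of (A), inclusion–exclusion bounds the total variation distance of the samples by $2^{2\binom k2}2^{-k^2}=2^{-k}$. So under either hypothesis of (A), Theorem 1 applies with $p=1/2$.

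For (B), follow [ADW] and define $\tilde U(x,x';\{\sigma\})=U[f^\sigma](x,x')$ on $\{0,1\}^{n_0}$. Define $\tilde W$ likewise. The densities in (B) are the point probabilities of the samples of $\tilde U$ and $\tilde W$. There are at most $2^{n_0k^2}$ of them, so these samples are within $2^{-k}$ in total variation.

Apply Theorem 1 with $\varphi(\sigma)=(2^{-n/2}\sigma_n)_{n\le n_0}$. Since $\tilde U[\sigma_n]=U[f_n]$, it bounds the contribution of $f_1,\dots,f_{n_0}$ to $\delta_{\mathcal F}$ by $Ck^{-1/4}$. The remaining functions contribute at most $2^{-n_0}$. ∎

*Proof of Corollary 4.* Replacing every weight $z$ by $\chi(z)$ changes each of $\mathcal T_k$ and $\delta_{\rm KR}$ by at most the integral defining $e_q$. For $\mathcal T_k$, this uses that couplings of the quantized samples lift by gluing. So we may assume $|Z|\le q$, and we let $\mathcal G$ be arbitrary.

Under any coupling, $d=d_{\mathcal G}(G,G')$ lies in $[0,2]$. Markov's inequality gives $\mathbb P(d\le\mathbb Ed+1/k)\ge1/(2k+1)$. Theorem 3 with $h=\log(2k+1)$ gives the lower bound.

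For the upper bound we use the first sampling lemma ([L, Lemma 10.6]; see [ADW, Lemma 6.7] for nonsymmetric kernels). It implies that, for a real kernel bounded by 2, the expected cut norm of its matrix at $k$ independent points exceeds the cut norm of the kernel by at most $Ck^{-1/4}$.

Take $\rho$ within $1/k$ of optimal, and sample the pairs $(X_i,Y_i)$ independently from $\rho$. Given the types, generate $G$ and $G'$ independently. For fixed $g$, the sampling lemma and (3) give
$$
\mathbb E\,d_{\{g\}}(G,G')\le\delta_{\mathcal G}(U,W)+Ck^{-1/4}.
$$
By vertex exposure, $d_{\{g\}}(G,G')$ is subgaussian about its mean with variance proxy $C/k$. The class $\mathcal G$ has a $1/k$-net in sup norm of size at most $(Ck)^q$. Taking the maximum over this net adds at most $C\sqrt{q\log k/k}$ to the expectation. ∎

## 6. Proof of Theorem 5

We use finite type spaces, which represent step functions on $[0,1]$.

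**(a)** Let $r=100k$. For a law $\nu$ on $\{\pm1\}^r$, give $\{\pm1\}^r\sqcup[r]$ the measure $\frac12\nu+\frac12\mathrm{Unif}[r]$. Define a bipartite graphon by $U_\nu(x,i)=U_\nu(i,x)=(1+x_i)/2$. Its $k$-vertex sample law depends only on the marginals of $\nu$ on sets of at most $k$ coordinates.

Let $\mu$ be uniform on the cube. By Carathéodory's theorem, some $\nu$ has the same such marginals as $\mu$ and has support of size at most $\sum_{j\le k}\binom rj\le(100e)^k$. So $U_\mu$ and $U_\nu$ have identical sample laws, and $U_\nu$ has at most $e^{6k}$ types.

Take any coupling $(\omega,\omega')$ of their types, and let $\delta$ be the cut norm of the difference under this coupling. Test functions with values in $[-1,1]$ then give at most $4\delta$.

For $\tau\in\{\pm1\}^r$, use the test function equal to $\tau_i$ when $\omega=i\in[r]$, and to 0 otherwise. Let $\mathbb E'$ denote expectation conditioned on $\omega=x$ lying in the cube. Optimizing the other test function gives
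$$
\mathbb E'\Big|\frac{\tau\cdot x}{4r}-f_\tau(\omega')\Big|\le8\delta
$$
for some function $f_\tau$. With $\bar x=\mathbb E'[x\mid\omega']$, it follows that $\mathbb E'|\tau\cdot(x-\bar x)|\le64r\delta$. Averaging over $\tau$ and using Khintchine's inequality gives $\mathbb E'\|x-\bar x\|_2\le Cr\delta$.

On the other hand, the mutual information between $x$ and $\omega'$ is at most $6k$. Superadditivity and Pinsker's inequality give $\mathbb E'\|\bar x\|_2^2\le12k\le r/4$. Hence $\mathbb E'\|x-\bar x\|_2\ge\sqrt r/2$, and so $\delta\ge c/\sqrt k$.

**(b)** Let $Z=\mathbb F_2\times\mathbb F_2^m\times\mathbb F_2^m$. Put $f(z_0,z_1,z_2)=(-1)^{z_0+z_1\cdot z_2}$ and $\varepsilon^2=\log q/(2k)$. Let $\mu$ be uniform on $Z$ and let $\nu=(1+\varepsilon f)\mu$. Let $U$ and $W$ have type spaces $(Z,\mu)$ and $(Z,\nu)$. In both, the weight of a pair is the sum of its two types.

Translating all types by one uniformly random element does not change the sample. After this translation, the $\chi^2$-divergence of the types of $W$ from $\mu^{\otimes k}$ is
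$$
\frac1q\sum_{a\in Z}\big(1+\varepsilon^2\,\mathbb E_{z\sim\mu}f(z)f(z+a)\big)^k-1 .
$$
The inner expectation is $1$ at $a=0$, is $-1$ at $a=(1,0,0)$, and vanishes elsewhere. So the divergence is at most $e^{k\varepsilon^2}/q=q^{-1/2}$. The total variation distance of the samples is therefore at most $q^{-1/4}$.

Now take any coupling $(x,y)$ of $\mu$ and $\nu$. Since $\mu$ is translation invariant and $d_{\rm TV}(\mu,\nu)=\varepsilon/2$, we have $\mathbb P(x+y=a)\le1-\varepsilon/2$ for every $a$.

For a character $g$ of $Z$, use the signed test functions $s=t=g(x)$. The resulting difference between $U[g]$ and $W[g]$ is $1-(\mathbb Eg(x+y))^2$. By Parseval's identity, its average over all characters is
$$
1-\sum_a\mathbb P(x+y=a)^2\ge\varepsilon/2 .
$$
Passing to $[0,1]$-valued test functions loses at most a factor of 4. Hence $\delta_{\rm all}(U,W)\ge\varepsilon/8$. ∎

## 7. The choice of metric on measures

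For a metric $d$ on sub-probability measures, [ADW] define the labelled cut distance
$$
D_d(U,W)=\sup_{S,T\subset[0,1]}d\Big(\int_{S\times T}U,\int_{S\times T}W\Big).
$$
Their Theorems 5.5 and 7.11 assume that $D_d$ is smooth, weakly regular, and regular under stepping. Their Question 7.12 asks whether the labelled topology depends on the sequence $\mathcal F$. The following elementary observation removes the assumptions and answers the question.

**Proposition 9.** All metrics $d$ inducing the weak topology give the same labelled cut topology, and the same unlabelled cut topology.

*Proof.* Let $d,d'$ be two such metrics, and suppose $D_d(U_n,U)\to0$. Then $M_{U_n}\to M_U$ weakly, so these measures form a tight family. Each measure $\int_{S\times T}U_n$ or $\int_{S\times T}U$ is dominated by a member of this family. By Prohorov's theorem, they all lie in one weakly compact set. On that set $d$ and $d'$ are uniformly equivalent, so $D_{d'}(U_n,U)\to0$. For the unlabelled statement, apply this to nearly optimal relabellings of the $U_n$. ∎
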